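\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\uad}{\mathcal{U}_{\rm ad}}
\newcommand{\UR}{\mathcal{U}_R}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lin}{\mathrm{L}}
\newcommand{\hyp}[1]{\textup{\textbf{(#1)}}}

\title{A short duality proof of the optimality conditions\\
for a generalized fractional Cahn--Hilliard system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
In the paper ``Optimal distributed control of a generalized fractional
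Cahn--Hilliard system'', Colli, Gilardi and Sprekels proved the existence of
optimal controls, the unique solvability of the adjoint system, and first-order
necessary optimality conditions for a viscous Cahn--Hilliard system governed by
spectral powers of two selfadjoint operators. We derive all three results from
one linear lemma. A change of unknown turns the adjoint system into a single
standard parabolic equation, whether or not the first operator has a kernel.
Pairing its solution with the difference of two states yields the stability of
the state system, the existence of a minimizer, and the variational inequality.
The control-to-state mapping need not be differentiated, and the $L^4$ embedding
assumed in the original work is not required. The Fr\'echet differentiability of
that mapping is recovered in a short supplement, also without the embedding.
\end{abstract}

\section{Introduction}

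Let $\Omega\subset\R^3$ be a bounded, connected and smooth open set, fix $T>0$,
and put $Q:=\Omega\times(0,T)$ and $H:=L^2(\Omega)$. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the inner product and the norm of $H$, and $(\cdot,\cdot)_Q$ and
$\|\cdot\|_Q$ for those of $L^2(Q)$. This note concerns the following problem,
which was studied by Colli, Gilardi and Sprekels in \cite{CGS19}.

\noindent\hyp{CP} Minimize
\begin{equation}\label{cost}
\mathcal J((\mu,y),u):=\frac{\alpha_1}2\|y(T)-y_\Omega\|^2
+\frac{\alpha_2}2\|y-y_Q\|_Q^2+\frac{\alpha_3}2\|u\|_Q^2
\end{equation}
among the controls in
\begin{equation}\label{uad}
\uad:=\bigl\{u\in H^1(0,T;H):\ |u|\le\rho_1\text{ a.e.\ in }Q,\quad
\|u\|_{H^1(0,T;H)}\le\rho_2\bigr\},
\end{equation}
where $(\mu,y)$ is determined by
\begin{equation}\label{state}
\dt y+A^{2r}\mu=0,\qquad \tau\dt y+B^{2\sigma}y+f'(y)=\mu+u,\qquad y(0)=y_0 .
\end{equation}
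The powers are taken in the spectral sense, and the operators obey two conditions.

\noindent\hyp{A1} $A$ and $B$ are unbounded, nonnegative, selfadjoint linear
operators in $H$ with compact resolvents.

\noindent Let $\{e_j\}$ and $\{e_j'\}$ be orthonormal bases of eigenfunctions of
$A$ and $B$, and let $0\le\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $A$.

\noindent\hyp{A2} Either $\lambda_1>0$, or $0=\lambda_1<\lambda_2$ and $e_1$ is a
constant function lying in $D(B^\sigma)$.

For $A^{2r}=B^{2\sigma}=-\Delta$, \eqref{state} is the viscous Cahn--Hilliard
system, with order parameter $y$, chemical potential $\mu$, and a double-well
potential $f$, typically quartic or logarithmic.

The main results of \cite{CGS19} are Theorems 5.1, 5.8 and 5.9 there. Under a
global boundedness condition on the states, they assert that \hyp{CP} has a
solution, that the adjoint system has a unique solution $(p,q)$, and that every
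optimal control $\bar u$ satisfies $(q+\alpha_3\bar u,v-\bar u)_Q\ge0$ for all
$v\in\uad$. In that paper, the linearized system is first solved by time
discretization. The control-to-state mapping is then shown to be Fr\'echet
differentiable, under the additional hypothesis
\hyp{A9} that $D(B^\sigma)$ embeds continuously into $L^4(\Omega)$. Finally, the
adjoint system is rewritten in integrated form and reduced to a problem for $q$.
When $\lambda_1=0$, this takes a Hilbert triplet of functions with zero mean and a
separate reconstruction of the mean value of $p$.

We prove the same statements, without \hyp{A9}, in Theorems~\ref{existence}
and~\ref{optimality}. Two observations replace the steps just described.
First, if $\Pi$ is the orthogonal projection onto $\ker A$, then the unknown
$z=q+\Pi p$ solves one parabolic equation of textbook type, in both cases of
\hyp{A2}. Second, the difference of two states solves exactly a linear system with
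a bounded coefficient, so it can be paired with an adjoint state. One choice of the
adjoint data gives a Lipschitz estimate in a norm for which $\uad$ is compact, and
hence a minimizer. Another choice gives the optimality condition. As in
\cite{CGS19}, the solvability of \eqref{state} is taken from \cite{CGS18}. Apart from
this, we use only the classical theorems of Lions and of Aubin--Lions.

Some comments on earlier work are in order. The results of \cite{CGS19} are the
basis for the treatment of the double obstacle potential in \cite{CGSdq}. A
fractional Caginalp system is treated in \cite{CGScag}, again through Fr\'echet
differentiability and $L^4$ embeddings. For the Neumann Laplacian, Colli, Sprekels
and Tr\"oltzsch \cite{CST} obtain differentiability from the implicit function
theorem. Several of our tools are known. The operator $A^{2r}+\Pi$ is the Riesz map
of \cite{CGS18}. Keeping a coercive operator under the time derivative, or using it
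to renorm $H$, is a familiar device for viscous Cahn--Hilliard systems
\cite{CGS19,CGM}. Differentiating a cost functional with only a Lipschitz estimate
for the state is the method of Ito, Kunisch and Peichl \cite{IKP}. Adjoint equations
with secant coefficients underlie both Holmgren's classical duality argument and
Sturm's averaged adjoint method \cite{Sturm}. Scarpa \cite{Scarpa} uses duality to
transfer estimates for a Cahn--Hilliard system in the opposite direction, from the
linearized to the adjoint problem. The contribution of this note is the reduction in
Lemma~\ref{adjoint}, and the observation that with these tools the whole control
theory of \cite{CGS19} follows from it.

Section~\ref{aux} treats the linear system and its adjoint, and
Section~\ref{statesec} applies this to differences of states. The main results are
proved in Section~\ref{main}. Section~\ref{frechet}, which is not needed for them,
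recovers the differentiability theorem \cite[Thm.~4.2]{CGS19}.

\section{Fractional powers and a linear auxiliary system}\label{aux}

Here we assume only \hyp{A1}, \hyp{A2} and $r,\sigma,\tau>0$. For $s>0$, the spaces
$V_A^s:=D(A^s)$ and $V_B^s:=D(B^s)$ carry their graph norms. We abbreviate
$V:=V_B^\sigma$, identify $H$ with a subspace of $V^*$ through $(\cdot,\cdot)$, and
denote the duality pairing by $\langle\cdot,\cdot\rangle$. The embeddings
$V\subset H\subset V^*$ are dense and compact. By the Aubin--Lions lemma
\cite[Sect.~8, Cor.~4]{Simon}, the embeddings
\begin{equation}\label{compact}
H^1(0,T;H)\subset L^2(0,T;V^*),\qquad H^1(0,T;H)\cap L^2(0,T;V)\subset L^2(Q)
\end{equation}
are compact as well. The orthogonal projections onto $\ker A$ and onto the span of
$e_1',\dots,e_n'$ are called $\Pi$ and $P_n$. By \hyp{A2}, $\Pi$ is bounded from $H$
into $V$.

We recall Lions' theorem; see, e.g., \cite[Thm.~10.9]{Brezis}.

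\begin{theorem}\label{lions}
Let $\cV\subset\cH\subset\cV^*$ be a triplet of separable Hilbert spaces. Let
$a(t;\cdot,\cdot)$ be bilinear forms on $\cV$, measurable and uniformly bounded with
respect to $t$, such that
$a(t;v,v)\ge\alpha\|v\|_{\cV}^2-\beta\|v\|_{\cH}^2$ with constants $\alpha>0$ and
$\beta\ge0$. For $F\in L^2(0,T;\cV^*)$ and $z_0\in\cH$, there is exactly one
$z\in L^2(0,T;\cV)\cap H^1(0,T;\cV^*)\subset C^0([0,T];\cH)$ with
$z'+a(t;z,\cdot)=F$ and $z(0)=z_0$.
\end{theorem}

\noindent Testing by $z$ and applying Gronwall's lemma gives the usual bound
\begin{equation}\label{lionsbound}
\|z\|_{L^2(0,T;\cV)}\le C(\alpha,\beta,T)
\bigl(\|z_0\|_{\cH}+\|F\|_{L^2(0,T;\cV^*)}\bigr).
\end{equation}

Now let $\psi\in L^\infty(Q)$ satisfy $|\psi|\le K$. The letter $C$ stands for
constants that may depend on $K$ and on the fixed data, but not otherwise on $\psi$.
All variational equations are required for almost every $t$.

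Given $h\in L^2(Q)$, we say that $(\eta,\xi)$ \emph{solves} $\Lin(\psi,h)$ if
$\eta\in L^2(0,T;V_A^r)$, $\xi\in H^1(0,T;H)\cap L^2(0,T;V)$, $\xi(0)=0$, and
\begin{align}
(\dt\xi,v)+(A^r\eta,A^rv)&=0&&\forall\,v\in V_A^r,\label{lin1}\\
\tau(\dt\xi,v)+(B^\sigma\xi,B^\sigma v)+(\psi\xi,v)&=(\eta+h,v)&&\forall\,v\in V.
\label{lin2}
\end{align}
The \emph{adjoint system} with data $g_1\in H$ and $g_2\in L^2(Q)$ asks for
\begin{equation}\label{adjreg}
p\in L^2(0,T;V_A^{2r}),\qquad q\in L^2(0,T;V),\qquad p+\tau q\in H^1(0,T;V^*)
\end{equation}
such that
\begin{gather}
A^{2r}p=q,\label{adj1}\\
-\langle\dt(p+\tau q),v\rangle+(B^\sigma q,B^\sigma v)+(\psi q,v)=(g_2,v)
\qquad\forall\,v\in V,\label{adj2}\\
(p+\tau q)(T)=g_1.\label{adj3}
\end{gather}

\begin{lemma}\label{adjoint}
Problem \eqref{adjreg}--\eqref{adj3} has a unique solution, and
\begin{equation}\label{qbound}
\|q\|_{L^2(0,T;V)}\le C\bigl(\|g_1\|+\|g_2\|_Q\bigr).
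\end{equation}
\end{lemma}

\begin{proof}
The operator $A^{2r}+\Pi:V_A^{2r}\to H$ is an isomorphism. Let $G$ be its inverse,
and put $E:=G+\tau(I-\Pi)$. Then $Ee_j=(\tau+\lambda_j^{-2r})e_j$ if $\lambda_j>0$,
and $Ee_j=e_j$ if $\lambda_j=0$. Hence $(E\,\cdot,\cdot)$ is an equivalent inner
product on $H$.

Since $\Pi A^{2r}=0$ and $\Pi G=\Pi$, the pairs
$(p,q)\in L^2(0,T;V_A^{2r})\times L^2(0,T;V)$ that satisfy \eqref{adj1} correspond
bijectively to the functions $z\in L^2(0,T;V)$ through
\[
z=q+\Pi p,\qquad p=Gz,\qquad q=z-\Pi z .
\]
Moreover, $p+\tau q=Ez$. So the remaining conditions say that $Ez\in H^1(0,T;V^*)$ and
\begin{equation}\label{zeq}
-\langle\dt(Ez),v\rangle+a(t;z,v)=(g_2,v)\quad\forall\,v\in V,\qquad (Ez)(T)=g_1,
\end{equation}
where $a(t;z,v):=(B^\sigma(z-\Pi z),B^\sigma v)+(\psi(t)(z-\Pi z),v)$. This form is
measurable in $t$ and uniformly bounded on $V\times V$, and
\[
a(t;v,v)\ge\tfrac12\|B^\sigma v\|^2-\tfrac12\|B^\sigma\Pi v\|^2-K\|v\|^2
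\ge\tfrac12\|v\|_V^2-C\,(Ev,v).
\]
Take $\cV=V$, and let $\cH$ be $H$ with the inner product $(E\,\cdot,\cdot)$. The
embedding $\cH\subset\cV^*$ is then the map $z\mapsto Ez$. Thus, after reversing time,
\eqref{zeq} is precisely the problem of Theorem~\ref{lions}, with $z_0=E^{-1}g_1$.
This gives existence and uniqueness, and \eqref{lionsbound} gives \eqref{qbound}.
\end{proof}

\begin{lemma}\label{duality}
Let $(\eta,\xi)$ solve $\Lin(\psi,h)$, and let $(p,q)$ solve
\eqref{adjreg}--\eqref{adj3} with the same $\psi$. Then
\begin{equation}\label{dual}
(g_1,\xi(T))+(g_2,\xi)_Q=(h,q)_Q .
\end{equation}
Consequently,
\begin{equation}\label{weakest}
\|\xi(T)\|+\|\xi\|_Q\le C\|h\|_{L^2(0,T;V^*)}\le C\|h\|_Q ,
\end{equation}
and $\Lin(\psi,h)$ has at most one solution.
\end{lemma}

\begin{proof}
Set $w:=p+\tau q$. Test \eqref{lin1} by $p$ and \eqref{lin2} by $q$, add, and subtract
\eqref{adj2} tested by $\xi$. As $(A^r\eta,A^rp)=(\eta,q)$, what remains is
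\[
(\dt\xi,w)+\langle\dt w,\xi\rangle+(g_2,\xi)=(h,q).
\]
The time integral of the first two terms is $(g_1,\xi(T))$. Indeed, with $P_n\xi$ in
place of $\xi$ this is the scalar product rule, and $P_n\xi\to\xi$ in
$H^1(0,T;H)\cap L^2(0,T;V)$. This proves \eqref{dual}.

Now choose $g_1=\xi(T)$ and $g_2=\xi$. By \eqref{dual} and \eqref{qbound},
\[
\|\xi(T)\|^2+\|\xi\|_Q^2=(h,q)_Q
\le C\|h\|_{L^2(0,T;V^*)}\bigl(\|\xi(T)\|+\|\xi\|_Q\bigr),
\]
which is \eqref{weakest}. If $h=0$, then $\xi=0$, and \eqref{lin2} yields $\eta=0$.
\end{proof}

\section{General assumptions and differences of states}\label{statesec}

From now on, \hyp{A1}, \hyp{A2} and the assumptions listed in this section are in
force. They are those of \cite{CGS19}, with the same labels, except that \hyp{A9} is
omitted. The control space is $\cX:=H^1(0,T;H)\cap L^\infty(Q)$.

\noindent\hyp{A3} $r,\sigma,\tau>0$.

\noindent\hyp{A4} $f=f_1+f_2$, where $f_1$ is convex and of class $C^3$ on an open
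interval $D(f_1)$, $f_2\in C^3(\R)$ has a Lipschitz continuous derivative, and
$\liminf_{|s|\to\infty}f(s)/s^2>0$. We extend $f_1$ by its limits to the endpoints of
$D(f_1)$, and by $+\infty$ beyond them.

\noindent\hyp{A5} $y_0\in V_B^{2\sigma}$ and $f'(y_0)\in H$.

\noindent\hyp{A6} $y_\Omega\in H$, $y_Q\in L^2(Q)$, $\rho_1,\rho_2>0$, and
$\alpha_1,\alpha_2,\alpha_3\ge0$ do not all vanish.

\noindent\hyp{A7} $\uad\subset\UR:=\{u\in\cX:\|u\|_{\cX}<R\}$ for a fixed $R>0$.

\noindent\hyp{A8} $V\cap L^\infty(\Omega)$ is dense in $V$.

A \emph{state} for the control $u$ is a pair $(\mu,y)$ with
$\mu\in L^\infty(0,T;V_A^{2r})$, $y\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)$,
$f_1(y)\in L^1(Q)$ and $y(0)=y_0$, such that
\begin{gather}
(\dt y,v)+(A^r\mu,A^rv)=0\qquad\forall\,v\in V_A^r,\label{weak1}\\
(\tau\dt y+f_2'(y)-\mu-u,\,y-v)+(B^\sigma y,B^\sigma(y-v))
+\int_\Omega f_1(y)\le\int_\Omega f_1(v)\qquad\forall\,v\in V.\label{weak2}
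\end{gather}
The following result of \cite[Thms.~2.6 and 2.8]{CGS18} gives \hyp{CP} a meaning.
It is also the starting point of \cite{CGS19}, whose formulation we follow. The
accompanying estimates and uniqueness statements will not be used.

\begin{theorem}
Under \hyp{A1}--\hyp{A5}, every $u\in\UR$ has at least one state.
\end{theorem}

The last assumption is the global boundedness condition. Examples in which it holds
are given in \cite[Sect.~3]{CGS19}.

\noindent\hyp{GB} There is a compact interval $[a,b]\subset D(f_1)$ such that
$a\le y\le b$ a.e.\ in $Q$ whenever $(\mu,y)$ is a state for some $u\in\UR$.

\noindent We fix $K:=\max_{[a,b]}|f''|$.

\begin{lemma}\label{difference}
Let $(\mu,y)$ and $(\bar\mu,\bar y)$ be states for $u,\bar u\in\UR$, and put
\[
\psi_u:=\int_0^1f''\bigl(\bar y+\theta(y-\bar y)\bigr)\,d\theta,
\qquad \bar\psi:=f''(\bar y).
\]
Then $|\psi_u|\le K$, and $(\mu-\bar\mu,y-\bar y)$ solves $\Lin(\psi_u,u-\bar u)$.
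In particular, states are unique, and
\begin{equation}\label{lip}
\|y(T)-\bar y(T)\|+\|y-\bar y\|_Q\le C\|u-\bar u\|_{L^2(0,T;V^*)}\le C\|u-\bar u\|_Q .
\end{equation}
Moreover, for fixed $\bar u$ and every $v\in L^2(Q)$,
\begin{equation}\label{strong}
\|(\psi_u-\bar\psi)v\|_Q\to0\qquad\text{as }\|u-\bar u\|_Q\to0 .
\end{equation}
\end{lemma}

\begin{proof}
We first pass from \eqref{weak2} to an equation, by the usual argument (also used in
\cite{CGS19}). Fix $t$ such that \eqref{weak2} holds and $a\le y(t)\le b$, and insert
$v=y(t)+s\varphi$ with $\varphi\in V\cap L^\infty(\Omega)$. For small $|s|$, the values
of $v$ stay in a compact subset of $D(f_1)$. So both sides of \eqref{weak2} are
differentiable in $s$ near $s=0$, where they coincide. Their derivatives at $s=0$ must
therefore agree:
\[
\tau(\dt y,\varphi)+(B^\sigma y,B^\sigma\varphi)+(f'(y),\varphi)=(\mu+u,\varphi).
\]
By \hyp{A8}, this holds for all $\varphi\in V$. Subtracting the equations for the two
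states and using $f'(y)-f'(\bar y)=\psi_u(y-\bar y)$, we obtain
$\Lin(\psi_u,u-\bar u)$. The bound on $\psi_u$ is clear from \hyp{GB}, and
Lemma~\ref{duality} gives uniqueness and \eqref{lip}.

If $\|u-\bar u\|_Q\to0$, then $y\to\bar y$ in measure by \eqref{lip}. As $f''$ is
uniformly continuous on $[a,b]$, also $\psi_u\to\bar\psi$ in measure. Since
$|\psi_u-\bar\psi|\le2K$, dominated convergence gives \eqref{strong}.
\end{proof}

We may now define the control-to-state mapping $\cS(u):=(\mu,y)$ and the reduced cost
$J(u):=\mathcal J(\cS(u),u)$ on $\UR$.

\section{Existence and first-order conditions}\label{main}

We come to the main results.

\begin{theorem}\label{existence}
Under \hyp{A1}--\hyp{A8} and \hyp{GB}, problem \hyp{CP} has a solution.
\end{theorem}

\begin{proof}
The set $\uad$ is nonempty, convex, closed and bounded in $H^1(0,T;H)$. Hence some
minimizing sequence $\{u_n\}$ converges weakly in this space to a limit
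$\bar u\in\uad$. By \eqref{compact}, it converges strongly in $L^2(0,T;V^*)$. By
\eqref{lip}, the first two terms of \eqref{cost} pass to the limit, and the third is
weakly lower semicontinuous. Thus $J(\bar u)\le\lim J(u_n)$.
\end{proof}

\begin{theorem}\label{optimality}
Assume \hyp{A1}--\hyp{A8} and \hyp{GB}. Let $\bar u\in\uad$ and
$(\bar\mu,\bar y)=\cS(\bar u)$. Then the adjoint system
\eqref{adjreg}--\eqref{adj3} with
\[
\psi=f''(\bar y),\qquad g_1=\alpha_1(\bar y(T)-y_\Omega),\qquad
g_2=\alpha_2(\bar y-y_Q)
\]
has a unique solution $(p,q)$. If $\bar u$ solves \hyp{CP}, then
\begin{equation}\label{vi}
\int_0^T\!\!\int_\Omega(q+\alpha_3\bar u)(v-\bar u)\ge0\qquad\forall\,v\in\uad .
\end{equation}
If in addition $\alpha_3>0$, then $\bar u$ is the $L^2(Q)$-projection of
$-q/\alpha_3$ onto $\uad$.
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{adjoint}. Let $u=\bar u+k\in\UR$ and
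$(\eta,\xi):=\cS(u)-\cS(\bar u)$. Expanding the squares in \eqref{cost} and using
\eqref{lip}, we find
\[
J(u)-J(\bar u)=(g_1,\xi(T))+(g_2,\xi)_Q+\alpha_3(\bar u,k)_Q+O(\|k\|_Q^2).
\]
By Lemma~\ref{difference}, $(\eta,\xi)$ solves
$\Lin\bigl(\bar\psi,\,k-(\psi_u-\bar\psi)\xi\bigr)$. Hence \eqref{dual} gives
\[
(g_1,\xi(T))+(g_2,\xi)_Q=(q,k)_Q-\bigl((\psi_u-\bar\psi)q,\xi\bigr)_Q .
\]
The last term is at most $C\|(\psi_u-\bar\psi)q\|_Q\|k\|_Q$ in modulus, by \eqref{lip}.
Since $q$ does not depend on $k$, \eqref{strong} shows that
\[
J(\bar u+k)-J(\bar u)=(q+\alpha_3\bar u,k)_Q+o(\|k\|_Q)\qquad\text{as }\|k\|_Q\to0 .
\]
If $\bar u$ is optimal, take $k=s(v-\bar u)$ with $v\in\uad$ and $0<s\le1$. The
left-hand side is nonnegative because $\uad$ is convex. Dividing by $s$ and letting
$s\searrow0$, we obtain \eqref{vi}.

Finally, $\uad$ is weakly compact in $H^1(0,T;H)$, hence closed in $L^2(Q)$. For
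$\alpha_3>0$, \eqref{vi} is the inequality that characterizes the projection of
$-q/\alpha_3$ onto this closed convex set.
\end{proof}

\section{A supplement on Fr\'echet differentiability}\label{frechet}

One energy estimate now suffices to differentiate $\cS$ itself. We work in
\[
\cY:=L^2(0,T;V_A^{2r})\times\bigl(H^1(0,T;H)\cap L^\infty(0,T;V)\bigr),
\]
which embeds continuously into the target space of \cite[Thm.~4.2]{CGS19}. That space
has $V_A^r$ in place of $V_A^{2r}$.

\begin{lemma}\label{energy}
If $|\psi|\le K$ and $(\eta,\xi)$ solves $\Lin(\psi,h)$, then $(\eta,\xi)\in\cY$ and
$\|(\eta,\xi)\|_{\cY}\le C\|h\|_Q$.
\end{lemma}

\begin{proof}
Put $\tilde h:=h-\psi\xi$, so that $\|\tilde h\|_Q\le C\|h\|_Q$ by \eqref{weakest}.
Test \eqref{lin2} by $P_n\dt\xi$, integrate over $(0,t)$, and let $n\to\infty$. Since
$(\eta,\dt\xi)=-\|A^r\eta\|^2\le0$ by \eqref{lin1}, we get
\[
\tau\int_0^t\|\dt\xi\|^2+\frac12\|B^\sigma\xi(t)\|^2\le\int_0^t(\tilde h,\dt\xi).
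\]
With Young's inequality and $\xi(0)=0$, this bounds $\xi$ as claimed. Next, testing
\eqref{lin2} by $\Pi\eta$ and using that $\Pi:H\to V$ is bounded, we have
\[
\|\Pi\eta\|\le C\bigl(\|\dt\xi\|+\|B^\sigma\xi\|+\|\tilde h\|\bigr).
\]
Equation \eqref{lin1} means that $A^{2r}\eta=-\dt\xi$. Thus
$\eta=(A^{2r}+\Pi)^{-1}(\Pi\eta-\dt\xi)$, and the bound for $\eta$ follows.
\end{proof}

\begin{theorem}\label{diff}
Assume \hyp{A1}--\hyp{A5}, \hyp{A7}, \hyp{A8} and \hyp{GB}, and let $\bar u\in\UR$
have the state $(\bar\mu,\bar y)$. For every $k\in\cX$, the linearized system
$\Lin(f''(\bar y),k)$ has a unique solution $\Lambda k$, and
$\|\Lambda k\|_{\cY}\le C\|k\|_Q$. Moreover,
\[
\|\cS(\bar u+k)-\cS(\bar u)-\Lambda k\|_{\cY}=o(\|k\|_Q)
\qquad\text{as }\|k\|_Q\to0,\quad\bar u+k\in\UR .
\]
In particular, $\cS:\UR\subset\cX\to\cY$ is Fr\'echet differentiable, and
$D\cS(\bar u)=\Lambda$.
\end{theorem}

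\begin{proof}
For $\bar u+k\in\UR$, put $(\eta_k,\xi_k):=\cS(\bar u+k)-\cS(\bar u)$ and
$d_k:=(\psi_{\bar u+k}-\bar\psi)\xi_k$. By Lemma~\ref{difference}, $(\eta_k,\xi_k)$
solves $\Lin(\psi_{\bar u+k},k)$, or equivalently $\Lin(\bar\psi,k-d_k)$.

By Lemma~\ref{energy} and \eqref{compact}, the quotients $\xi_k/\|k\|_Q$, $k\ne0$, lie
in a compact subset of $L^2(Q)$. The operators of multiplication by
$\psi_{\bar u+k}-\bar\psi$ on $L^2(Q)$ have norm at most $2K$, and they tend to zero
pointwise by \eqref{strong}. They therefore tend to zero uniformly on compact sets,
whence
\begin{equation}\label{rem}
\|d_k\|_Q=o(\|k\|_Q).
\end{equation}

Now fix $k\in\cX$. For small $s>0$, the pair $s^{-1}(\eta_{sk},\xi_{sk})$ solves
$\Lin(\bar\psi,k-s^{-1}d_{sk})$, and $s^{-1}d_{sk}\to0$ in $L^2(Q)$ by \eqref{rem}. By
linearity and Lemma~\ref{energy}, these pairs form a Cauchy family in $\cY$ as
$s\searrow0$. Their limit $\Lambda k$ solves $\Lin(\bar\psi,k)$. By Lemmas~\ref{duality}
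and~\ref{energy}, it is the only solution, it depends linearly on $k$, and it obeys the
stated bound.

Finally, $(\eta_k,\xi_k)-\Lambda k$ solves $\Lin(\bar\psi,-d_k)$. Its norm in $\cY$ is
thus at most $C\|d_k\|_Q$, and \eqref{rem} concludes the proof.
\end{proof}

\begin{remark}
Taking $(\eta,\xi)=\Lambda(v-\bar u)$ in \eqref{dual} turns \eqref{vi} into
\[
\alpha_1(\bar y(T)-y_\Omega,\xi(T))+\alpha_2(\bar y-y_Q,\xi)_Q
+\alpha_3(\bar u,v-\bar u)_Q\ge0\qquad\forall\,v\in\uad,
\]
which is the form of the optimality condition in \cite[Cor.~4.3]{CGS19}.
\end{remark}

\end{document}
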